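\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\operatorname{avg}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{On the Optimal Number of Oracle Calls for Approximating Saddle Points over Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X\subseteq\RR^m$ and $Y\subseteq\RR^n$ be convex sets known through membership oracles, each lying between a ball of radius $1/R$ and a ball of radius $R$, and let $F:X\times Y\to[-1,1]$ be convex-concave. Elbassioni, Makino, Mehlhorn and Ramezani find an $\eps$-saddle point with $O^*(N^6\eps^{-2}\ln R)$ oracle calls, where $N=m+n$. We show that the randomized oracle complexity of this problem is $\Theta(N^2\ln(R/\eps))$ for $N^3\le R/\eps\le 2^{2^{\sqrt N}}$. Both bounds are new even for linear optimization over one convex body, where the previous ones were $O(N^2\ln^2(NR/\eps))$ and $\Omega(N^2/\ln^2N)$. The upper bound comes from a cutting-plane method that reads, on average, a constant number of bits per coordinate of each cut. We also give a polynomial-time variant that needs a factor $O(\ln N+\ln\ln(R/\eps))$ more calls.
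\end{abstract}

\section{Introduction}
Consider a zero-sum game in which the minimizer picks a point of a bounded convex set $X\subseteq\RR^m$ and the maximizer picks a point of a bounded convex set $Y\subseteq\RR^n$. The payoff $F(x,y)$ is continuous, convex in $x$ and concave in $y$. A pair $(x,y)\in X\times Y$ is \emph{$\eps$-optimal}, or an \emph{$\eps$-saddle point}, if
\[
\sup_{y'\in Y}F(x,y')\le\inf_{x'\in X}F(x',y)+\eps .
\]
An algorithm may ask whether a point belongs to $X$ or to $Y$, and may evaluate $F$ at a point of $X\times Y$. Each such request is an \emph{oracle call}. We ask how many calls are needed to find an $\eps$-optimal pair. Throughout, $N=m+n$.

Elbassioni, Makino, Mehlhorn and Ramezani \cite{EMMR} solve this problem by randomized fictitious play, with about $N^6/\eps^2$ calls. Later work on convex optimization shows that the right power of $N$ is two \cite{LSV,JLSW,Vem}, but leaves several logarithmic factors open. In the known approach one computes about $N\ln(1/\eps)$ cutting planes, and spends a logarithmic number of membership calls on every coordinate of every plane. We show that the second logarithm can be removed and that the first cannot.

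\section{Our Results}
We keep the two assumptions of \cite{EMMR}.\smallskip

(A1) Points $x^0,y^0$ and a number $R\ge1$ are given. The balls of radius $1/R$ around $x^0$ and $y^0$ lie in $X$ and $Y$, respectively, and both sets lie within distance $R$ of the origin. The sets need not be closed.

(A2) $|F|\le1$ on $X\times Y$.\smallskip

Let $\eps\in(0,1)$ and put $L=\ln(3R/\eps)$. For a payoff of width $\rho=\sup|F|$ one replaces $\eps$ by $\eps/\rho$, so the width enters only through $L$. The oracles are exact and arithmetic is over the reals. Theorem~1 of \cite{EMMR} gives $O^*(\rho^2N^6\eps^{-2}\ln R)$ calls, where $O^*$ hides polylogarithmic factors.

\begin{theorem}\label{upper}
Under (A1) and (A2), there is a randomized algorithm that makes $O(N^2L+NL\ln^2L)$ oracle calls and returns an $\eps$-optimal pair with probability at least $9/10$.
\end{theorem}

\begin{theorem}\label{lower}
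Let $N$ exceed a suitable absolute constant, and let $R\ge4$, $\eps\le1/2$ and $R/\eps\ge N^3$. Every randomized algorithm that returns an $\eps$-optimal pair with probability at least $2/3$ under (A1) and (A2) makes $\Omega(N^2L)$ membership calls in the worst case. This holds even if $F$ is a known linear function and one of the sets is known.
\end{theorem}

\begin{corollary}
Under the hypotheses of Theorem~\ref{lower}, if $R/\eps\le2^{2^{\sqrt N}}$, then the randomized oracle complexity of finding an $\eps$-saddle point is $\Theta\big((m+n)^2\ln\frac R\eps\big)$.
\end{corollary}

In particular, the factor $\ln R$ in \cite{EMMR} is necessary even for $\eps=1/2$. Theorem~\ref{upper} bounds only oracle calls, and we do not know how to run its algorithm in polynomial time. For that we pay a small extra factor.

\begin{theorem}\label{poly}
Under (A1) and (A2), an $\eps$-optimal pair can be found with probability at least $9/10$ using $O(N^2L\ln(NL))$ oracle calls and time polynomial in $N$ and $L$.
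\end{theorem}

\section{An application in combinatorial optimization}
Let $X$ and $Y$ be $0/1$-polytopes that contain the origin and all unit vectors. Examples are matching polytopes of general graphs and independence polytopes of loopless matroids. Such a polytope contains the standard simplex, so (A1) holds with $R=2N$. A bilinear payoff with coefficients in $[-1,1]$ has width at most $mn$. Hence, for every $\eps\ge2^{-N}$, the game can be solved to accuracy $\eps$ with $O(N^2\ln(N/\eps))$ calls, however many facets the polytopes have. Unlike the applications in \cite{EMMR}, this does not require constant width.

\section{Relation to Previous Work}
\noindent{\bf Fictitious play.}
The algorithm of \cite{EMMR}, which extends \cite{GK}, maintains log-concave densities by multiplicative updates and is analyzed through their normalizing integrals. We keep both features. The difference is that each update is scaled to the current density, which makes the convergence geometric.

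\medskip\noindent{\bf Cutting planes.}
Cutting at a centroid is classical; see \cite{BV}. Lee, Sidford and Vempala \cite{LSV} minimize a convex function with $O(N^2\ln^{O(1)}(NR/\eps))$ membership and evaluation calls. For a linear objective their reductions give the exponent two on the logarithm. From them we take the idea of obtaining a cut by finite differences at a random point. Jiang, Lee, Song and Wong \cite{JLSW} solve convex-concave games with a nearly linear number of first-order calls. We therefore regard $N^2\ln^2(NR/\eps)$ as the bound to beat. For minimization over a known domain, Protasov \cite{Pro} uses $O(N^2\ln N\ln(1/\eps))$ function values.

\medskip\noindent{\bf Reading a cut bit by bit.}
Basu, Jiang, Kerger and Molinaro \cite{BJKM} study oracles that reveal one bit of a separating hyperplane. Their upper bound is also $N^2$ times a squared logarithm, and quadratic lower bounds for these oracles are in \cite{BKM}. To read a cut cheaply we use dithered rounding \cite{Sch} and the alphabetic codes of Gilbert and Moore \cite{GM}. Our change of metric is related to radial isotropic position, which Hopkins, Kane, Lovett and Mahajan \cite{HKLM} use for point location.

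\medskip\noindent{\bf Lower bounds.}
The closest result is Vempala's $\Omega(N^2/\ln^2N)$ bound for randomized linear optimization with a membership oracle \cite{Vem}. It does not grow with $R$ or $1/\eps$. Quadratic or nearly quadratic bounds for exact function values on a known domain are in \cite{Ker,ZZQL,Dorn}. Our instance has independent Gaussian constraints, as in \cite{Vem}. It hides one problem close to a random subspace, an idea used for memory lower bounds in \cite{MSSV}. Its last step bounds posterior moments after adaptive measurements, in the spirit of \cite{ZZQL,Dorn}.

\section{The Algorithm}\label{alg}
Write $|\cdot|$ for the Euclidean norm, $B$ for the unit ball of $\RR^N$, and $\|\xi\|_A=(\xi^TA\xi)^{1/2}$. After translating and scaling, $Z=X\times Y$ satisfies $rB\subseteq Z\subseteq B$ with $r=1/(3R^2)$.

\medskip\noindent{\bf The target.}
Put $\delta=\eps/10$, $Z'=(1-\delta)\overline Z$ and $F_\delta(x,y)=F(x,y)+\frac\delta2(|x|^2-|y|^2)$. By (A2) and convexity-concavity, the partial subgradients of $F$ on $(1-\delta/2)\overline Z$ have norm at most $4/(\delta r)$. So $F$ and $F_\delta$ are $\ell$-Lipschitz there, with $\ell=10/(\delta r)$. Let $z^*=(x^*,y^*)$ be the saddle point of $F_\delta$ on $Z'$. For $z=(x,y)$ and $z'=(x',y')$ let
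\[
G(z,z')=F_\delta(x,y')-F_\delta(x',y).
\]
This function is antisymmetric and $2\ell$-Lipschitz in each argument. Strong convexity and concavity give
\begin{equation}\label{strong}
G(z,z^*)\ge\tfrac\delta2|z-z^*|^2\qquad(z\in Z').
\end{equation}
Set
\[
d_1=\frac{\eps}{8\ell},\qquad d_2=\frac{\delta d_1^2}{32\ell},\qquad \beta=\frac{\delta d_2^2}{16\ell},\qquad \varrho=\frac{\beta r}2 .
\]
Then $\ln(1/\varrho)=O(L)$. Call $z\in Z'$ \emph{good} if $|z-z^*|\le d_2$. The algorithm collects \emph{candidates} in $Z'$, and we will show that one of them is good.

Let $B^*$ be the ball of radius $\varrho$ around $(1-\beta)z^*$. It lies in $Z'$ and within distance $2\beta$ of $z^*$. By \eqref{strong},
\begin{equation}\label{margin}
G(z,z')\ge\delta d_2^2/4\qquad\text{if $z\in Z'$ is not good and $z'\in B^*$.}
\end{equation}

\noindent{\bf Cuts and comparisons.}
We work in dimension $D=N+1$. Let $\hat z=(1,z)$ and $\cC=\{t\hat z:t\ge0,\ z\in B\}$. There are absolute constants $c_0,c_1\in(0,1)$ such that every log-concave random vector $\xi$ with $M=\EE\,\xi\xi^T$ satisfies
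\begin{align}
\EE\exp(c_0|a\cdot\xi|)&\le2&&\text{if }\|a\|_M\le1,\label{B1}\\
\EE\min\{|a\cdot\xi|,1\}&\ge c_1&&\text{if }\|a\|_M\ge1/4.\label{B2}
\end{align}
The first is Borell's lemma \cite{Bor}. The second follows from it by the Paley--Zygmund inequality.

Given a mean $\mu$ and a second-moment matrix $M$, a \emph{cut} is a vector $g\in\RR^D$ with
\begin{equation}\label{cut}
\tfrac12\le\|g\|_M\le2,\qquad g\cdot\mu\le c_1/8,\qquad g\cdot\hat z\ge0\ \text{ for all }z\in B^*.
\end{equation}
The algorithm does not see $g$. It learns about $g$ through \emph{comparisons}, which are questions of the form ``is $g\cdot v\le s$?''. To \emph{round} a vector of $\RR^D$ means to draw a fresh uniform shift $\theta\in[0,1)^D$ and to find, by comparisons, the nearest point of $\theta+\ZZ^D$. The rounding error is uniform in $[-\frac12,\frac12]^D$. Lemma~\ref{cost} specifies which comparisons are made.

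\medskip\noindent{\bf The state.}
We maintain a convex, positively homogeneous function $\varphi$ on $\cC$, a positive definite matrix $H$, and a weight function $w>0$ on $B$. The density $e^{-\varphi}$ determines where to cut, $H$ determines how precisely a cut is read, and $w$ records which points remain plausible. Define
\[
W(\xi)=\varphi(\xi)+\|\xi\|_H,\qquad u(z)=\frac{H^{1/2}\hat z}{W(\hat z)},
\]
so that $|u|\le1$. Let $\nu$ be the probability measure on $B$ with density proportional to $w(z)W(\hat z)^{2D}$. For $\gamma\in\RR^D$ define the positive definite matrix
\begin{equation}\label{Sigma}
\Sigma(\gamma)=2D\;\EE_\nu\Big[e^{-|\gamma\cdot u|}\,\frac{uu^T}{|u|}\Big].
\end{equation}
Let $b\le c_0/10$ be a small absolute constant, and put $\tau=c_1/64$ and $\kappa=b\tau$. The budget $Q$ is a large constant times $N^2L$.

\begin{algorithm}[ht]
\caption{Cutting planes with adaptive precision}\label{A1}
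\begin{algorithmic}[1]
\STATE $\varphi(\xi):=\xi_0$ (the first coordinate); $H:=I$; $w:=1$
\WHILE{the sum of $D+\ln\det A$ over the completed iterations is at most $Q$}
\STATE Let $\mu,M$ be the mean and second-moment matrix of the density $q\propto e^{-\varphi}$ on $\cC$
\STATE\label{pad} $H:=H+\big(\frac{c_0\kappa}{2D}\big)^2M^{-1}$
\STATE\label{call} Call the procedure of Lemma~\ref{oracle}, which provides $g$ and may record a candidate
\STATE\label{r1} Round $\sqrt D\,M^{1/2}g$ to $\gamma_1$; \ $g_1:=M^{-1/2}\gamma_1/\sqrt D$
\STATE\label{r2} Round $\frac{2D}\tau H^{-1/2}g$ to $\gamma_2$; \ $g_2:=\frac\tau{2D}H^{1/2}\gamma_2$
\STATE $A:=I+\Sigma(\gamma_2)^{-1}$; \ $\psi(\xi):=b|g_2\cdot\xi|-2b\,g_1\cdot\xi$
\STATE $\varphi':=\varphi+\psi$; \ $H':=H^{1/2}A^{\kappa/D}H^{1/2}$; \ $w'(z):=w(z)\exp\big(-\kappa|\gamma_2\cdot u(z)|-2D\frac{\psi(\hat z)}{W(\hat z)}\big)$
\STATE $(\varphi,H,w):=(\varphi',H',w')$
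\ENDWHILE
\RETURN the candidate selected by Lemma~\ref{select}
\end{algorithmic}
\end{algorithm}

The loop also ends as soon as more than $Q$ comparisons are requested, or if some step is undefined. Within an iteration, $H,W,u,\nu$ and $\Sigma$ refer to the state after line~\ref{pad}.

\section{Analysis}
Let $\avg$ denote the average over $z\in B^*$. We use the potential
\[
\Phi=\ln\int_Bw(z)W(\hat z)^{2D}dz\;+\;\ln\int_\cC e^{-\varphi}\;-\;\tfrac12\ln\det H\;-\;\avg\ln w .
\]
We first show that an iteration lowers $\Phi$ by $\Omega(1+D^{-1}\ln\det A)$ in expectation. We then show that it needs $O(D+\ln\det A)$ comparisons and that $\Phi$ can fall by only $O(NL)$. Thus a cut that is expensive to read makes proportionally more progress. In these two parts we assume that $g$ satisfies \eqref{cut} and that comparisons are answered correctly. The remaining parts obtain cuts from the oracles and select the output.

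\subsection{Bounding the change in the potential}
The rounding errors $g_1-g$ and $g_2-g$ are symmetric, and for every $\xi$,
\begin{equation}\label{err}
\|g_1\|_M\le\tfrac52,\qquad \EE|(g_2-g)\cdot\xi|\le\tfrac\tau{2D}\|\xi\|_H,\qquad |(g_2-g)\cdot\xi|\le\|\xi\|_H .
\end{equation}

\begin{lemma}\label{pos}
For $\xi\in\cC$ we have $\varphi(\xi)\ge c_0\|\xi\|_{M^{-1}}$ and $\frac12\varphi(\xi)\le\varphi'(\xi)\le2\varphi(\xi)+\|\xi\|_H$.
\end{lemma}
\begin{proof}
Let $\|a\|_M=1$. By \eqref{B1}, $\exp(c_0\,a\cdot\xi-\varphi(\xi))$ is integrable on $\cC$. The exponent is continuous and homogeneous. If it were positive somewhere, it would be positive on a subcone of infinite volume. Hence $\varphi(\xi)\ge c_0\,a\cdot\xi$, and maximizing over $a$ gives the first claim. It follows that $2b|g_1\cdot\xi|\le5b\varphi(\xi)/c_0\le\varphi(\xi)/2$ and $b|g\cdot\xi|\le\varphi(\xi)/5$. Together with \eqref{err}, this gives the second claim.
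\end{proof}
So $\varphi$ stays convex, continuous, homogeneous and positive away from the origin.

\begin{lemma}\label{drop}
Conditional on the past and on $g$, the expected change of $\Phi$ in one iteration is at most $-4\kappa-\frac\kappa{2D}\EE\ln\det A$.
\end{lemma}
\begin{proof}
We treat the four terms of $\Phi$ in order.

\emph{First term.} By Lemma~\ref{pos}, line~\ref{pad} adds at most $\kappa\varphi/(2D)$ to $W$. So it multiplies the integral by at most $e^\kappa$.

For the rest of the iteration, fix $z$ and evaluate all functions at $\hat z$. Put $W_1=\varphi'+\|\hat z\|_H$ and $W'=\varphi'+\|\hat z\|_{H'}$. Then
\[
(W_1/W)^{2D}\le\exp(2D\psi/W).
\]
Let $\bar u=u/|u|$ and $\omega=\|\hat z\|_H/W_1\le1$. Since $W_1\ge W/2$, we have $\omega\le2|u|$. Also $W'/W_1=1-\omega+\omega(\bar u^TA^{\kappa/D}\bar u)^{1/2}$. Two applications of Jensen's inequality give
\[
\Big(\frac{W'}{W_1}\Big)^{2D/\kappa}\le1-\omega+\omega(\bar u^TA^{\kappa/D}\bar u)^{D/\kappa}\le1-\omega+\omega\,\bar u^TA\bar u\le1+\frac{2u^T\Sigma(\gamma_2)^{-1}u}{|u|}.
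\]
By the definition of $w'$,
\[
\frac{w'W'^{2D}}{wW^{2D}}\le\left[e^{-|\gamma_2\cdot u|}\Big(1+\frac{2u^T\Sigma(\gamma_2)^{-1}u}{|u|}\Big)\right]^\kappa .
\]
By \eqref{Sigma}, the bracket has $\nu$-mean at most $1+2\operatorname{tr}(I)/(2D)=2$. As $\kappa\le1$, the integral grows by a factor of at most $2^\kappa$. Altogether, the first term increases by at most $2\kappa$.

\emph{Second term.} The integral is multiplied by $\EE_qe^{-\psi}\le\EE_qe^U$, where
\[
U=2b\,g_1\cdot\xi-b\min\{|g_2\cdot\xi|,1\}.
\]
We have $e^U\le1+U+U^2e^{|U|}$. By \eqref{B1} and \eqref{err}, $\EE_qU^2e^{|U|}\le Cb^2$ for an absolute constant $C$. Now average over the shifts. We have $\EE g_1=g$. By symmetry of the error, $|g_2\cdot\xi|\ge|g\cdot\xi|$ with probability at least $1/2$ for each $\xi$. So \eqref{B2} and \eqref{cut} give $\EE U\le bc_1/4-bc_1/2$. Choose $b\le c_1/(8C)$. Since $\ln t\le t-1$, the second term changes in expectation by at most $-bc_1/8=-8\kappa$.

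\emph{Third term.} Line~\ref{pad} does not increase it, and the passage to $H'$ changes it by $-\frac\kappa{2D}\ln\det A$.

\emph{Fourth term.} Since $\kappa|\gamma_2\cdot u|=2Db|g_2\cdot\hat z|/W$, we have
\[
\ln\frac{w'}w=\frac{4Db}W\big(g_1\cdot\hat z-|g_2\cdot\hat z|\big).
\]
For $z\in B^*$ we have $g\cdot\hat z\ge0$. By \eqref{err}, the expectation is then at least $-2b\tau\|\hat z\|_H/W\ge-2\kappa$. So the fourth term increases in expectation by at most $2\kappa$.

Adding the four estimates proves the lemma.
\end{proof}

\subsection{Bounding the number of iterations and comparisons}
\begin{lemma}\label{range}
The potential never falls more than $3N\ln(1/\varrho)+O(N)$ below its initial value.
\end{lemma}
\begin{proof}
Let $v_k$ be the volume of the unit ball of $\RR^k$, and let $V=\varrho^Nv_N$ be the volume of $B^*$. For a positive homogeneous function $\chi$, the substitution $\xi=t\hat z$ and Jensen's inequality give
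\[
\int_\cC e^{-\chi}=N!\int_B\chi(\hat z)^{-D}dz\ge N!\,V\exp\big(-D\avg\ln\chi(\hat z)\big).
\]
Apply this to $\varphi$ and to $\|\cdot\|_H$. In the second case the left side is at most the integral over $\RR^D$, which is $D!\,v_D(\det H)^{-1/2}$. Since $W^2\ge\varphi\,\|\cdot\|_H$, Jensen's inequality also gives
\[
\ln\int_BwW^{2D}\ge\ln V+\avg\ln w+D\avg\ln\varphi(\hat z)+D\avg\ln\|\hat z\|_H .
\]
Combining these bounds, $\Phi\ge3\ln V+\ln N!-\ln(Dv_D)$. Initially $W(\hat z)\le3$, so $\Phi\le2D\ln3+2\ln v_N+\ln N!$. The claim follows from $v_D\le2v_N$.
\end{proof}

\begin{lemma}\label{cost}
Conditional on the past and on $g$, lines~\ref{r1} and~\ref{r2} can be carried out with an expected number of $O(D)+\EE\log_2\det A$ comparisons.
\end{lemma}
\begin{proof}
Let $(\pi_j)$ be a positive probability distribution on $\ZZ$. An unknown integer $j$ can be found with at most $\log_2(1/\pi_j)+2$ threshold questions \cite{GM}. Indeed, give $j$ the label $\sum_{i<j}\pi_i+\pi_j/2$, and bisect $(0,1)$ until only one label remains. The labels increase with $j$, and every other label is more than $\pi_j/2$ away from that of $j$.

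Now let $\pi$ be a positive distribution on $\theta+\ZZ^D$. Treat the coordinates in turn, each with its conditional distribution given the earlier ones. This finds the rounded point $\gamma$ with at most $\log_2(1/\pi(\gamma))+2D$ comparisons. The thresholds for coordinate $i$ lie in $\theta_i+\frac12+\ZZ$.

In line~\ref{r1} take $\pi(\theta+j)=3^{-D}2^{-\|j\|_1}$. The vector to be rounded has norm at most $2\sqrt D$, so $\|j\|_1\le4D$ and the cost is $O(D)$.

In line~\ref{r2} take
\[
\pi(\gamma)=\frac{\det\Sigma(\gamma)}{S(\theta)},\qquad S(\theta)=\sum_{j\in\ZZ^D}\det\Sigma(\theta+j).
\]
This distribution does not depend on $g$. Let $u_1,\dots,u_D$ be independent copies of $u$ under $\nu$. The Cauchy--Binet formula gives
\[
\det\Sigma(\gamma)=\frac{(2D)^D}{D!}\,\EE\Big[\det(u_1,\dots,u_D)^2\prod_i\frac{e^{-|\gamma\cdot u_i|}}{|u_i|}\Big].
\]
For linearly independent $u_i$ we have $\int_{\RR^D}\prod_ie^{-|\gamma\cdot u_i|}d\gamma=2^D/|\det(u_1,\dots,u_D)|$. By Hadamard's inequality,
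\[
\EE\,S(\theta)=\int_{\RR^D}\det\Sigma(\gamma)\,d\gamma=\frac{(4D)^D}{D!}\,\EE\frac{|\det(u_1,\dots,u_D)|}{\prod_i|u_i|}\le(4e)^D .
\]
So $S(\theta)$ is almost surely finite and $\EE\log_2S(\theta)\le D\log_2(4e)$. Finally, $1/\det\Sigma(\gamma_2)\le\det A$.
\end{proof}

\begin{corollary}\label{total}
Suppose that in each iteration, before the shifts are drawn, either a cut is supplied or the process is stopped. Then the total number of comparisons and the sum of $D+\ln\det A$ over all iterations both have expectation $O(N^2L)$.
\end{corollary}
\begin{proof}
Sum Lemma~\ref{drop} over the iterations performed among the first $t$, apply Lemma~\ref{range}, and let $t\to\infty$. Since $\ln\det A\ge0$, this gives $\EE\sum(4\kappa+\frac\kappa{2D}\ln\det A)=O(NL)$. Multiply by $2D/\kappa$ and use Lemma~\ref{cost}.
\end{proof}

\subsection{Using the membership and evaluation oracles}
We need a crude bound on the conditioning of $M$.

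\begin{lemma}\label{cond}
If all earlier iterations used cuts and correct answers, and the budget is not exceeded, then the eigenvalues of $M$ lie between $e^{-O(NL)}$ and $e^{O(NL)}$.
\end{lemma}
\begin{proof}
There have been at most $Q/D=O(NL)$ iterations. By Lemma~\ref{pos}, each multiplies $\varphi$ by at least $1/2$ and $W$ by at most $4(\det A)^{\kappa/(2D)}$. Hence $e^{-O(NL)}\le\varphi(\hat z)\le e^{O(NL)}$ on $B$. Write a sample from $q$ as $\xi=t\hat z$. Given $z$, the variable $t$ has the Gamma distribution with shape $D$ and rate $\varphi(\hat z)$, which bounds $\operatorname{tr}M$. In the other direction, $\|\hat z\|_{M^{-1}}\le\varphi(\hat z)/c_0$. Every unit vector is a combination of two vectors $\hat z$ with coefficients of size at most two, so this bounds $M^{-1}$.
\end{proof}

\begin{lemma}\label{oracle}
Suppose that $\|\mu\|_{M^{-1}}\le1$ and that the eigenvalues of $M$ lie between $e^{-O(NL)}$ and $e^{O(NL)}$. Let $\mathcal V$ be a list of $O(N)$ vectors with $\|v\|_{M^{-1}}=1$, and let $\eta<1$ be an inverse polynomial in $NL$. There is a procedure that makes $O(N+\ln^2(NL))$ oracle calls, records at most one candidate in $Z'$, and with probability at least $1-\eta$ achieves one of the following.
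\begin{itemize}
\item[(a)] It records a good candidate.
\item[(b)] It fixes a cut $g$. For $v\in\mathcal V$, the comparison ``is $g\cdot v\le s$?'' can then be answered with at most two membership calls, and the answer is correct whenever $|g\cdot v-s|>\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\xi=(\xi_0,\xi')\in\RR^D$ let $f(\xi)=\xi_0-\inf\{t>0:\xi'\in tZ'\}$. This function is concave and homogeneous, and $f(\hat z)\ge0$ exactly when $z\in Z'$. A \emph{test} of $f(\xi)$ against $s$ returns a true statement, either $f(\xi)\ge s$ or $f(\xi)\le s$. If $\xi_0\le s$, the second statement holds. Otherwise we ask whether $\xi'/((1-\delta)(\xi_0-s))\in Z$, which takes two membership calls.

Draw $p$ from the Gaussian distribution with mean $\mu$ and covariance $\zeta^2M$. For a suitable inverse polynomial $\zeta$, we have $\|p-\mu\|_{M^{-1}}\le c_1/16$ except with probability $\eta/4$. On this event,
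\begin{equation}\label{through}
\|g\|_M\le2\ \text{ and }\ g\cdot p\le0\quad\text{imply}\quad g\cdot\mu\le c_1/8 .
\end{equation}
Test $f(p)$ against $0$.

\emph{Case 1: the answer is $f(p)\le0$.} Almost surely $g_0=\nabla f(p)$ exists. Concavity and homogeneity give $g_0\cdot p=f(p)\le0$ and $g_0\cdot\hat z\ge f(\hat z)\ge0$ on $B^*$. Put $\Delta=\|g_0\|_M$. By \eqref{through}, $g=g_0/\tilde\Delta$ is a cut whenever $\tilde\Delta$ is within a factor two of $\Delta$. Every supergradient of $f$ has first coordinate $1$ and Euclidean norm at most $3/r$. So its $M$-norm lies in a known interval $[\Delta_-,\Delta_+]$ with $\ln(\Delta_+/\Delta_-)=O(NL)$.

Add to $\mathcal V$ vectors $v_1,\dots,v_J$ obtained by applying $M^{1/2}$ to independent uniform unit vectors. By Bernstein's inequality, some $J=O(\ln(NL))$ ensures that, except with probability $\eta/4$,
\begin{equation}\label{norm}
\tfrac12\Delta^2\le\frac DJ\sum_j(g_0\cdot v_j)^2\le\tfrac32\Delta^2 .
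\end{equation}
Put $\omega=\eta/(100D)$. We claim that for a small enough inverse polynomial $h\le1$, except with probability $\eta/4$,
\begin{equation}\label{flat}
|f(p+hv)-f(p)-h\,g_0\cdot v|\le\omega h\Delta\qquad\text{for all }v\in\mathcal V .
\end{equation}
Fix $v$ and condition on the line $p+\RR v$. The position $t$ of $p$ on this line, in units of $v$, is Gaussian with standard deviation $\zeta$. The right derivative $\sigma(t)$ of $f$ along the line is nonincreasing, and $|\sigma|\le\Delta_+$. If \eqref{flat} fails at $t$, then
\[
\sigma(t)-\sigma(t+h)>\omega\Delta\ge\omega\max\{|\sigma(t)|,\Delta_-\}.
\]
In that case the nonincreasing function $\lambda=\operatorname{arsinh}(\sigma/\Delta_-)$ satisfies $\lambda(t)-\lambda(t+h)\ge\omega/3$. But
\[
\int_\RR\big(\lambda(t)-\lambda(t+h)\big)dt=h\big(\lambda(-\infty)-\lambda(\infty)\big)=O(hNL).
\]
So the failure probability for this $v$ is $O(hNL/(\omega\zeta))$, and a union bound proves the claim.

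Since $\|p\|_{M^{-1}}\le2$, we have $|f(p)|\le2\Delta$, and hence $|f(p+hv)|\le4\Delta$ for $v\in\mathcal V$. Consider the thresholds $0$ and $\pm\omega h\Delta_-(1+\omega h/4)^i$, $i\ge0$, of absolute value at most $8\Delta_+$. Their number is polynomial in $NL$. Binary search among them determines any one of the values $f(p)$, $f(p+hv)$ to within $\omega h\Delta$ with $O(\ln(NL))$ tests.

Do this for $f(p)$, obtaining $\tilde f$, and for each $f(p+hv_j)$. This gives each $g_0\cdot v_j$ to within $3\omega\Delta$, and then \eqref{norm} gives a suitable $\tilde\Delta$. To answer a comparison, test $f(p+hv)$ against $\tilde f+hs\tilde\Delta$. By \eqref{flat}, the answer is correct when $|g\cdot v-s|>2\omega\Delta/\tilde\Delta$, and this bound is less than $\eta$. So (b) holds.

\emph{Case 2: the answer is $f(p)\ge0$.} Almost surely $p=p_0\hat z$ with $p_0>0$ and $z\in Z'$. Record $z$. Draw $\bar z$ uniformly from $z+[-\alpha,\alpha]^N$, where $2\alpha\sqrt N\le\delta r/2$. The vector $\Gamma_0=(\nabla_xF_\delta,-\nabla_yF_\delta)(\bar z)$ exists almost surely, and it satisfies $\Gamma_0\cdot(\bar z-z')\ge G(\bar z,z')$ for all $z'\in Z'$.

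Estimate $\Gamma_0$ by a vector $\Gamma$ of forward differences with step $h'\le\alpha$. This takes $N+1$ evaluations, all in $(1-\delta/2)\overline Z$. Each partial derivative is monotone in its own coordinate and bounded by $\ell$, and the difference quotient lies between its values at the two endpoints. So each coordinate has expected error at most $\ell h'/\alpha$. Take first $\alpha$ and then $h'$ to be small inverse polynomials in $NR/\eps$. By Markov's inequality, except with probability $\eta/4$,
\[
\Gamma\cdot(z-z')\ge G(z,z')-\delta d_2^2/8\qquad\text{for all }z'\in Z' .
\]
Let $g$ be $(\Gamma\cdot z,-\Gamma)$, scaled to $\|g\|_M=1$. If $z$ is good, then (a) holds. Otherwise \eqref{margin} gives $\Gamma\cdot(z-z')>0$ for $z'\in B^*$. Since $g\cdot p=0$, the vector $g$ is a cut by \eqref{through}. It is known explicitly, so (b) holds.
\end{proof}

\subsection{Selecting the output}
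\begin{lemma}\label{select}
From a list of $t$ candidates that contains a good one, an $\eps$-optimal pair can be selected with at most $2t$ evaluations of $F$.
\end{lemma}
\begin{proof}
While two candidates $z,z'$ are more than $d_1$ apart, delete $z$ if $G(z,z')\ge0$, and delete $z'$ otherwise. Then return any survivor. If $z^\circ$ is good and $|z-z^\circ|>d_1$, then \eqref{strong} gives $G(z,z^\circ)\ge\delta d_1^2/8-2\ell d_2>0$. So $z^\circ$ is never deleted, and the output $(x,y)$ is within $2d_1$ of $z^*$.

Let $(x',y')\in Z$ and $(x'',y'')=(1-\delta)(x',y')\in Z'$. Then
\begin{align*}
F(x,y')-F(x',y)&\le F(x,y'')-F(x'',y)+4\delta\\
&\le F(x^*,y'')-F(x'',y^*)+4\ell d_1+4\delta\\
&\le\delta/2+4\ell d_1+4\delta\le\eps .
\end{align*}
The first step uses convexity-concavity and (A2), the second the Lipschitz bound, and the third the saddle property of $z^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
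In line~\ref{call}, let $\mathcal V$ consist of the columns of $M^{1/2}$ and $H^{-1/2}$, normalized in $\|\cdot\|_{M^{-1}}$. There are $O(NL)$ iterations and at most $Q$ comparisons. So the number of calls is $O(Q+NL(N+\ln^2(NL)))=O(N^2L+NL\ln^2L)$.

Couple the algorithm with an ideal run. In the ideal run comparisons are answered correctly, the budgets are checked only between iterations, and the process stops at the first call of Lemma~\ref{oracle} that fails or has outcome (a). That lemma applies by Lemma~\ref{cond} and because $\mu\mu^T\preceq M$. By Corollary~\ref{total} and Markov's inequality, for a large enough constant in $Q$ the ideal run exceeds a budget with probability at most $1/20$. The probability that one of its calls fails is $O(NL\eta)$.

After line~\ref{pad}, each column of $H^{-1/2}$ has $M^{-1}$-norm at most $2D/(c_0\kappa)$. So for each $v\in\mathcal V$, the thresholds with which $g\cdot v$ can be compared form a uniformly shifted grid of mesh $\Omega(N^{-2})$. The two runs agree unless some $g\cdot v$ is within $\eta$ of its grid. This has probability $O(N^3\eta)$ per iteration.

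Take $\eta$ to be a small constant times $1/(N^4L)$. With probability at least $9/10$ the algorithm records a good candidate, and Lemma~\ref{select} applies.
\end{proof}

\subsection{Running in polynomial time}
\begin{proof}[Proof of Theorem~\ref{poly}]
We combine Lemmas~\ref{oracle} and~\ref{select} with the method of \cite{BV}. Maintain a body $P$, initially $B$, which is cut by explicit halfspaces. Let $\mu_P$ and $M_P$ be the mean and second-moment matrix of $\hat z$ for $z$ uniform in $P$.

While $B^*\subseteq P$, the ellipsoid method finds a ball of radius $\varrho/2$ in $P$; we end the loop if it does not. Sampling \cite{LV} then gives in polynomial time, except with probability $\eta$, empirical moments $\mu,M$ with
\[
M_P/2\preceq M\preceq2M_P,\qquad\|\mu-\mu_P\|_{M^{-1}}\le c_1/8 .
\]
They satisfy the hypotheses of Lemma~\ref{oracle}. An isotropic convex body in $\RR^N$ lies in the ball of radius $N+1$ \cite{KLS}, so $\|\hat z\|_{M^{-1}}=O(N)$ on $P$.

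Apply Lemma~\ref{oracle} to the columns of $M^{1/2}$. In case (b), bisection with $O(N\ln(NL))$ calls gives a vector $g'$ with $|(g'-g)\cdot\hat z|\le c_1/16$ on $P$. Intersect $P$ with the halfspace $g'\cdot\hat z\ge-c_1/16$. This keeps $B^*$ and removes every point at which $U=g\cdot\hat z$ is less than $-c_1/8$.

Under the uniform distribution on $P$ we have $\EE U\le c_1/2$ and $\EE U^2\le8$, and $\EE|U|\ge c_1$ by \eqref{B2}. So $\EE\max\{-U,0\}\ge c_1/4$, and the Cauchy--Schwarz inequality gives $\Pr[U<-c_1/8]\ge c_1^2/512$. Each outcome (b) thus removes a constant fraction of the volume. Since $B^*$ survives, this can happen only $O(NL)$ times in a row. For a small inverse polynomial $\eta$, a good candidate is therefore recorded within $O(NL)$ iterations with probability at least $9/10$.
\end{proof}

\section{The Lower Bound}
Solving our instance requires $\Omega(N^2)$ linear measurements of certain Gaussian vectors. Each of these vectors is masked by a much larger one, so that a measurement costs $\Omega(L)$ membership calls on average.

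\subsection{Constructing the instance}
By symmetry assume $m\ge n$. Put
\[
d=m-1,\quad k=\lfloor d/16\rfloor,\quad K=R/\eps,\quad\lambda=4/R,\quad\theta=2\eps\lambda,\quad\alpha=4\sqrt d\,\theta=32\sqrt d/K .
\]
For large $N$ we have $\alpha\le1$. Let $a_1,\dots,a_k,p_1,\dots,p_k$ be independent standard Gaussian vectors in $\RR^d$. Let $Y$ be the unit ball, let $F((x,t),y)=-t/\lambda$, and let
\[
X=\big\{(x,t)\in\RR^d\times\RR:\ |x|\le1,\ -\lambda\le t\le\theta,\ \ 4\sqrt d\,t\le(\alpha a_i\pm p_i)\cdot x\text{ for all $i$ and both signs}\big\}.
\]
For $j\le d$, the singular values of a $j\times d$ standard Gaussian matrix are within $\sqrt j+s$ of $\sqrt d$ with probability at least $1-2e^{-s^2/2}$ \cite{DS}. Let $\mathcal E$ be the event that the matrix with rows $a_i,p_i$ has all its singular values in $[\sqrt k,2\sqrt d]$. Taking $s=\sqrt d/4$ gives $\Pr[\mathcal E]\ge1-2e^{-d/32}$.

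On $\mathcal E$, every row has norm at most $2\sqrt d$. So $X$ contains the ball of radius $\lambda/4=1/R$ around $(0,-\lambda/2)$, and (A1) and (A2) hold. Moreover, the system $p_i\cdot x=0$, $a_i\cdot x=1$ ($i\le k$) has a solution with $|x|\le1$. Hence the maximum of $t$ over $X$ is $\theta$. An $\eps$-optimal strategy therefore has $t\ge\theta-\eps\lambda=\theta/2$. Adding its constraints gives
\begin{equation}\label{goal}
|x|\le1\quad\text{and}\quad\sum_ia_i\cdot x\ge k/2 .
\end{equation}

\subsection{Bounding the information obtained}
Put $S=\lfloor k^2/100\rfloor$ and $T=\lfloor\frac S{10}\log_2K\rfloor$, so that $T=\Omega(N^2L)$. Fix a deterministic algorithm that makes at most $T$ membership calls to $X$.

We answer the calls by a simulator. It knows all the $p_i$. For each $i$ it also knows the projection of $a_i$ onto a subspace $V_i$, which is initially $\{0\}$. On a query $(x,t)$, let $x_i^\perp$ be the component of $x$ orthogonal to $V_i$. The simulator computes
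\[
\sigma_i^\pm=\pm p_i\cdot x+\alpha\,a_i\cdot(x-x_i^\perp)-4\sqrt d\,t .
\]
It goes through the indices $i$ in order. If $x_i^\perp\ne0$ and, for one of the signs,
\begin{equation}\label{crit}
|\sigma_i^\pm|\le2\sqrt d\,\alpha|x_i^\perp|,
\end{equation}
then it \emph{reads} $a_i\cdot x_i^\perp$, adds $x$ to $V_i$, and evaluates the two constraints of index $i$ exactly. Otherwise it decides these constraints by whether $\sigma_i^\pm\ge0$. It gives up at its $S$th read. On $\mathcal E$ all its answers are correct, because the omitted term $\alpha\,a_i\cdot x_i^\perp$ is at most $2\sqrt d\,\alpha|x_i^\perp|$ in absolute value.

\begin{lemma}\label{mask}
The simulator gives up with probability at most $2^{-S}$.
\end{lemma}
\begin{proof}
Fix the $a_i$. Describe a run that gives up by a \emph{record}. This consists of the answers, padded to $T$ bits, and the $S$ triples (query number, index, sign) at which \eqref{crit} caused a read. There are at most $2^T\binom{2kT}S$ records. A record determines the queries and the successive subspaces $V_i$ without reference to the $p_i$.

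Fix a record and go through its triples in order. At a triple with index $i$, condition on the values $p_j\cdot x$ at the earlier triples. Then $p_i\cdot x$ is Gaussian with standard deviation $|x_i^\perp|>0$, and the other terms of $\sigma_i^\pm$ are fixed. So \eqref{crit} has conditional probability at most $2\sqrt d\,\alpha=64d/K$. Summing over the records, the probability of giving up is at most
\[
\Big(2^{T/S}\cdot\frac{2ekT}S\cdot\frac{64d}K\Big)^S\le\big(3d^2K^{-0.9}\log_2K\big)^S .
\]
Since $d^2\le K^{2/3}$, the base is at most $1/2$ for large $N$.
\end{proof}

\begin{lemma}\label{energy}
The probability that the simulator does not give up and the output satisfies \eqref{goal} is at most $4(S+k)/k^2$.
\end{lemma}
\begin{proof}
Fix the $p_i$. Replace the output $x$ by $0$ if the simulator gives up or if $|x|>1$. Each read reveals the component of some $a_i$ along a unit vector orthogonal to the current $V_i$. This vector is determined by the earlier reads, and given those the component is a standard Gaussian.

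Let $\bar a_i$ be the projection of $a_i$ onto the final $V_i$. Then $\sum_i\bar a_i$ is a sum of at most $S$ martingale differences, each of conditional mean square $1$. Hence $\EE|\sum_i\bar a_i|^2\le S$. Given all the reads, $x$ is fixed and the vectors $a_i-\bar a_i$ are independent standard Gaussians in the spaces $V_i^\perp$. So $\EE(\sum_ia_i\cdot x)^2\le S+k$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose that a randomized algorithm succeeds with probability at least $2/3$ within $T$ membership calls on every admissible instance. For large $N$ we can fix its random choices so that, with probability more than $1/2$, the event $\mathcal E$ holds and the output is $\eps$-optimal. By \eqref{goal} and Lemmas~\ref{mask} and~\ref{energy}, this probability is at most $2^{-S}+\frac1{25}+\frac4k<\frac12$, a contradiction.
\end{proof}

\section{Conclusion}
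Finding an $\eps$-saddle point with membership and evaluation oracles takes $\Theta(N^2\ln(R/\eps))$ calls when $R/\eps$ is between cubic and doubly exponential, as in Corollary~1. In this range, convex-concave games need no more calls than linear optimization, up to a constant factor. We have not determined the complexity for $R/\eps<N^3$, or for $R/\eps>2^{2^{\sqrt N}}$, where the term $NL\ln^2L$ matters. It also remains open whether the optimal number of calls can be attained in polynomial time. The main obstacle in Algorithm~\ref{A1} is that the measure $\nu$ need not be log-concave.

\end{document}
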